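\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\numer}{numer}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BN}{\widehat{B}}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{tablenv}[prop]{Table}

\begin{document}

\title{Irregular prime power divisors of the Bernoulli numbers\\
without the $\Delta$-condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_m$ be the $m$-th Bernoulli number and let $(p,l)$ be an irregular pair.
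Kellner showed that $B_m/m\equiv0\pmod{p^r}$ has exactly one solution
$m\equiv l\pmod{p-1}$ below $(p-1)p^{r-1}$, provided that
$B_l/l\not\equiv B_{l+p-1}/(l+p-1)\pmod{p^2}$. We treat all irregular pairs.
To each of them we attach an integer $c\geq1$, equal to $1$ in Kellner's case,
such that for every $r$ the solutions form at most $c$ residue classes and
number at most $p^{r(1-1/c)}$ below $(p-1)p^{r-1}$. The sum of these integers
over all $l$ is less than $(p-1)/4$. For large $r$ the solutions are determined
exactly by the zeros of the $p$-adic zeta function. We also show that the
incongruence above holds for at least $(2-o(1))\sqrt p$ even indices $l<p$.
Whether it holds for every irregular pair remains open.
\end{abstract}

\section{Introduction}

Let the Bernoulli numbers $B_m$ be given by the expansion
\[
  \frac{z}{e^z-1}=\sum_{m\geq0}B_m\frac{z^m}{m!},
\]
and write $\BN(m)=B_m/m$. Throughout, $p\geq5$ is a prime, $m$ is a positive
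even integer, and $l$ is an even integer with $2\leq l\leq p-3$. If $p-1\mid m$,
then $p$ divides the denominator of $\BN(m)$. If $m\equiv l\pmod{p-1}$, then
$\BN(m)$ is $p$-integral and $\BN(m)\equiv\BN(l)\pmod p$ by Kummer's congruence.
One calls $(p,l)$ an \textsl{irregular pair} if $p\mid\BN(l)$.

The higher powers of $p$ which divide these numbers were studied by Kellner
\cite{kellner07} by means of
\begin{equation}\label{eq-delta}
  \Delta_{(p,l)}\equiv p^{-1}\bigl(\BN(l+p-1)-\BN(l)\bigr)\pmod p .
\end{equation}
We call $(p,l)$ \textsl{singular} if $\Delta_{(p,l)}=0$. His main result
\cite[Thms.~3.1 and 4.6]{kellner07} concerns a nonsingular irregular pair.
It says that for each $r\geq1$ the congruence
\begin{equation}\label{eq-main}
  \BN(m)\equiv0\pmod{p^r},\qquad m\equiv l\pmod{p-1},
\end{equation}
has exactly one solution $m<(p-1)p^{r-1}$, and that these solutions determine
the only zero in $\ZZ_p$ of the $p$-adic zeta function $\zeta_{p,l}$. For a
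singular pair he showed that each solution has either no lift or $p$ lifts to
the next power \cite[Thm.~3.2]{kellner07}. This rule leaves the size and the
shape of the resulting tree open. His $\Delta$-Conjecture asserts that no
irregular pair is singular. It holds for $p<2^{31}$ by the computations of
Hart, Harvey, and Ong \cite{hho}. A general theory of functions which satisfy
Kummer type congruences is developed in \cite{kellner09}.

Here we describe the solutions of \eqref{eq-main} for every irregular pair.
The description contains Kellner's theorem as its first case, and the number
of residue classes that it involves is less than $(p-1)/4$, for all $l$
together and for every $r$. The number of classes can also be bounded by the
Iwasawa $\lambda$-invariant. However, the bounds for $\lambda$ due to Angl\`es
\cite{angles} and to Jin and Lee \cite{jinlee} are
\[
  \Bigl(\frac{p-1}{2}\Bigr)^{\varphi(p-1)}\qquad\text{and}\qquad
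  \Bigl(\frac{(p-1)^2}{4\varphi(p-1)}\Bigr)^{\varphi(p-1)/2},
\]
respectively. We work with a different invariant and obtain no new bound for
$\lambda$ itself.

The tools for this part are classical. The size of the relative class number
was used by Iwasawa \cite{iwasawa} and Mets\"ankyl\"a \cite{metsankyla} to
bound the $\mu$-invariant, and we apply their estimate in the same way. Bounds
for the number of zeros of $p$-adic $L$-functions in a disc are the subject of
Barsky's note \cite{barsky}; we claim no priority for the principle that one
value limits the number of zeros. Our count of solutions follows the pattern
known for polynomial congruences, see Konyagin \cite{konyagin} and Stewart
\cite{stewart}.

We neither prove nor disprove the $\Delta$-Conjecture. In its direction we show,
by a rank argument with Fermat quotients, that at least $(2-o(1))\sqrt p$ of the
pairs $(p,l)$ are nonsingular. These pairs need not be irregular.

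\section{Preliminaries}

\begin{defin}\label{def-main}
Let $(p,l)$ be an irregular pair. Its \textsl{content} is
\[
  c=c_{(p,l)}=\min_{j\geq0}\ \ord_p\BN(l+j(p-1))\geq1 .
\]
Let $D=D_{(p,l)}\in\FF_p[X]$ be the polynomial of degree less than $p$ with
\[
  D(j)\equiv p^{-c}\,\BN(l+j(p-1))\pmod p,\qquad j=0,\dots,p-1,
\]
and put $d=d_{(p,l)}=\deg D$. Let $i_r(p,l)$ be the number of solutions
$m<(p-1)p^{r-1}$ of \eqref{eq-main}. Summing over the irregular pairs of $p$,
we set
\[
  c(p)=\sum_l c_{(p,l)},\qquad i_r(p)=\sum_l i_r(p,l).
\]
\end{defin}

In the language of \cite{kellner07}, $i_r(p,l)$ counts the irregular pairs of
order $r$ related to $(p,l)$.

Let $\omega$ be the Teichm\"uller character, and let
$B_{1,\psi}=p^{-1}\sum_{a=1}^{p-1}a\,\psi(a)$ for an odd character $\psi$
modulo $p$. We use the following form of the Kubota--Leopoldt function, see
\cite[Thms.~5.11 and 7.10]{washington}.

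\begin{theorem}[Iwasawa]\label{thm-iwasawa}
For each $l$ there is a power series $f_l\in\ZZ_p[[T]]$ such that
$f_l(0)=-B_{1,\omega^{l-1}}$ and
\[
  f_l\bigl((1+p)^{1-m}-1\bigr)=-(1-p^{m-1})\,\BN(m)
  \qquad\text{for } m\equiv l\pmod{p-1}.
\]
\end{theorem}

The $p$-adic zeta function of \cite{kellner07} is therefore
\[
  \zeta_{p,l}(s)=f_l(p\,x(s)),\qquad
  x(s)=\frac{(1+p)^{1-l-(p-1)s}-1}{p},\qquad s\in\ZZ_p .
\]
Since $1-p^{m-1}$ is a unit, we have
\begin{equation}\label{eq-ord}
  \ord_p\BN(l+(p-1)s)=\ord_p\zeta_{p,l}(s),\qquad s=0,1,2,\dots
\end{equation}
Let $\ZZ_p\langle X\rangle$ be the ring of power series over $\ZZ_p$ whose
coefficients tend to $0$. With $y=1-l-(p-1)s$ one has
$x(s)=\sum_{j\geq1}y^j\log(1+p)^j/(p\,j!)$. Hence $x\in\ZZ_p\langle s\rangle$,
and coefficient by coefficient
\begin{equation}\label{eq-x}
  x(s)\equiv s+1-l\pmod p .
\end{equation}
It follows that $x$ is an isometry of $\ZZ_p$ onto itself. In particular it
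permutes the balls $a+p^k\ZZ_p$ for each $k$, and it preserves the Haar measure
$\vol$, normalized by $\vol(\ZZ_p)=1$.

Let $h_p^-$ be the relative class number of $\QQ(\mu_p)$. The next estimate is
known, see \cite{metsankyla}; we include its short proof.

\begin{lemma}\label{lem-class}
We have $\sum_l\ord_pf_l(0)=\ord_ph_p^-<(p-1)/4$.
\end{lemma}

\begin{proof}
The class number formula \cite[Thm.~4.17]{washington} reads
\[
  h_p^-=2p\prod_{\psi\text{ odd}}\bigl(-\tfrac12B_{1,\psi}\bigr).
\]
The odd characters are the $\omega^{l-1}$ and $\omega^{-1}$, and
$pB_{1,\omega^{-1}}\equiv-1\pmod p$. This gives the equality. Now view the
characters as complex valued. For odd $\psi$ we have
$B_{1,\psi}=\sum_a\psi(a)(a/p-1/2)$, so by orthogonality
\[
  \sum_{\psi\text{ odd}}|B_{1,\psi}|^2
  \leq(p-1)\sum_{a=1}^{p-1}\Bigl(\frac ap-\frac12\Bigr)^2<\frac{(p-1)p}{12}.
\]
Thus the mean of the $(p-1)/2$ numbers $|\frac12B_{1,\psi}|^2$ is less than
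$p/24$. The inequality of the arithmetic and geometric means yields
$h_p^-<2p\,(p/24)^{(p-1)/4}<p^{(p-1)/4}$.
\end{proof}

\begin{defin}
For a nonzero $f=\sum_ja_jT^j\in\ZZ_p[[T]]$ define
\[
  c(f)=\min_{j\geq0}\,(j+\ord_pa_j),\qquad
  f^*(X)=p^{-c(f)}f(pX)\in\ZZ_p\langle X\rangle .
\]
The reduction of $f^*$ modulo $p$ is a nonzero polynomial. Let $d(f)$ be its
degree.
\end{defin}

So $c(f)$ is the order of $f$ at the maximal ideal $(p,T)$. The monomial $X^j$
occurs in the reduction of $f^*$ only if $j+\ord_pa_j=c(f)$. Therefore
\begin{equation}\label{eq-dc}
  0\leq d(f)\leq c(f)\leq\ord_pf(0).
\end{equation}

\begin{prop}\label{prop-invariants}
Let $(p,l)$ be an irregular pair. Then $c=c(f_l)$ and $d=d(f_l)$. The function
$g=p^{-c}\zeta_{p,l}$ lies in $\ZZ_p\langle s\rangle$ and its reduction modulo
$p$ is $-D\neq0$. The minimum which defines $c$ is attained at some $j\leq d$.
\end{prop}

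\begin{proof}
Put $g(s)=f_l^*(x(s))=p^{-c(f_l)}\zeta_{p,l}(s)$. By \eqref{eq-x} this series
lies in $\ZZ_p\langle s\rangle$, and its reduction $\bar g$ is a nonzero
polynomial of degree $d(f_l)$. By \eqref{eq-dc} and Lemma~\ref{lem-class} this
degree is less than $p$. Hence $\bar g(j)\neq0$ for some
$j\in\{0,\dots,d(f_l)\}$, and \eqref{eq-ord} shows that $c=c(f_l)$. As
$1-p^{m-1}\equiv1\pmod p$, the polynomials $\bar g$ and $-D$ agree on $\FF_p$.
Both have degree less than $p$, so they are equal.
\end{proof}

Since $d\leq c\leq\ord_p\BN(l)$, the numbers $\BN(l+j(p-1))$ with
$0\leq j\leq\ord_p\BN(l)$ already determine $c$ and $D$. We finally need an
elementary inequality.

\begin{lemma}\label{lem-convex}
Let $e_1,\dots,e_t,e$ be positive integers with $e_1+\dots+e_t\leq e\leq p/2$,
and let $\tau\geq0$. Then
\[
  \sum_{i=1}^t\min\bigl(p^{-1},p^{-\tau/e_i}\bigr)\leq p^{-\tau/e}.
\]
\end{lemma}

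\begin{proof}
We first note that $p^{\alpha-1}\leq\alpha$ for $1/e\leq\alpha\leq1$. By
convexity it suffices to check the endpoints. There is equality at $\alpha=1$,
and the case $\alpha=1/e$ follows from $p^{e-1}\geq(2e)^{e-1}\geq e^e$.
With $\alpha=e_i/e$ we now get
\[
  \min\bigl(p^{-1},p^{-\tau/e_i}\bigr)
  \leq(p^{-1})^{1-\alpha}(p^{-\tau/e_i})^{\alpha}
  =p^{\alpha-1}p^{-\tau/e}\leq\frac{e_i}{e}\,p^{-\tau/e}.
\]
Summing over $i$ gives the claim.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm-lift}
Let $(p,l)$ be any irregular pair, with $c$, $D$, and $d$ as in
Definition~\ref{def-main}. Then $0\leq d\leq c$, and the pair is nonsingular if
and only if $c=d=1$. Moreover:
\begin{enumerate}
\item For $r\leq c$ every $m\equiv l\pmod{p-1}$ solves \eqref{eq-main}. For
$r>c$ the solutions are the positive members of at most $d$ disjoint residue
classes, with moduli $(p-1)p^k$ where $k\leq r-c$.
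\item For every $r\geq1$ we have
\[
  i_r(p,l)\leq p^{\,r(1-1/c)}.
\]
\item Let $a\in\{0,\dots,p-1\}$ be a simple root of $D$. For each $r>c$ there is
exactly one solution $m_r$ of \eqref{eq-main} with
\[
  m_r\equiv l+a(p-1)\pmod{p(p-1)},\qquad m_r<(p-1)p^{r-c}.
\]
The numbers $(m_r-l)/(p-1)$ converge to a simple zero of $\zeta_{p,l}$, which
is its only zero in $a+p\ZZ_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-total}
Let $p$ be an irregular prime. Then
\[
  c(p)\leq\ord_ph_p^-<\frac{p-1}{4}.
\]
For every $r\geq1$ the indices $m$ with $p^r\mid\BN(m)$ are the positive members
of at most $c(p)$ residue classes, and
\[
  i_r(p)\leq p^{\,r(1-1/c(p))}<p^{\,r(1-4/(p-1))}.
\]
\end{theorem}

\begin{theorem}\label{thm-zeros}
Let $(p,l)$ be any irregular pair. The function $\zeta_{p,l}$ has at most $d$
zeros in $\ZZ_p$, counted with multiplicity. Let $\chi_1,\dots,\chi_t$ be the
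distinct ones, let $e_i$ be the multiplicity of $\chi_i$, and put
\[
  b_i=\ord_p\frac{\zeta_{p,l}^{(e_i)}(\chi_i)}{e_i!},\qquad
  k_i(r)=\Bigl\lceil\frac{r-b_i}{e_i}\Bigr\rceil .
\]
For all sufficiently large $r$, the index $m=l+(p-1)s$ solves \eqref{eq-main}
if and only if $s\equiv\chi_i\pmod{p^{k_i(r)}}$ for some $i$, and
\[
  i_r(p,l)=\sum_{i=1}^tp^{\,r-1-k_i(r)}.
\]
\end{theorem}

The residue $\Delta_{(p,l)}$ is defined by \eqref{eq-delta} for regular pairs
as well.

\begin{theorem}\label{thm-nonsingular}
Let $N(p)$ be the number of even $l$ with $4\leq l\leq p-3$ and
$\Delta_{(p,l)}\neq0$. For every $\varepsilon>0$,
\[
  N(p)\geq2\sqrt p-O_\varepsilon(p^{1/4+\varepsilon}).
\]
For each such $l$, each $y\in\ZZ_p$ with $y\equiv\BN(l)\pmod p$, and each
$r\geq1$, the congruence $(1-p^{m-1})\BN(m)\equiv y\pmod{p^r}$ has exactly one
solution $m\equiv l\pmod{p-1}$ with $m<(p-1)p^{r-1}$.
\end{theorem}

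If $c=d=1$, then $D$ has exactly one root, which is simple, and
Theorem~\ref{thm-lift} becomes Kellner's theorem. The following table lists
what Theorem~\ref{thm-lift} gives for $c\leq2$. The only case left out is that
of a double root, where $D$ does not determine all the $i_r(p,l)$.

\begin{tablenv}
The first values of $i_r(p,l)$. Each row is constant from $r=3$ on.
\begin{center}
\begin{tabular}{|c|l|c|c|c|}\hline
$c$ & $D$ & $r=1$ & $r=2$ & $r\geq3$\\ \hline\hline
1 & linear (nonsingular case) & 1 & 1 & 1\\ \hline
1 & constant & 1 & 0 & 0\\ \hline
2 & no root in $\FF_p$ & 1 & $p$ & 0\\ \hline
2 & linear & 1 & $p$ & $p$\\ \hline
2 & two distinct roots in $\FF_p$ & 1 & $p$ & $2p$\\ \hline
\end{tabular}
\end{center}
\end{tablenv}

We prove the first two theorems now, and the other two in
Sections~\ref{sec-padic} and \ref{sec-nonsingular}. For $f\in\ZZ_p[[T]]$ and
$r\geq1$ put
\[
  S_r(f)=\{x\in\ZZ_p:\ \ord_pf(px)\geq r\}.
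\]

\begin{prop}\label{prop-balls}
Let $f\in\ZZ_p[[T]]$ be nonzero. Write $c=c(f)$ and $d=d(f)$, and suppose that
$1\leq c\leq p/2$. If $r\leq c$, then $S_r(f)=\ZZ_p$. If $r>c$, then $S_r(f)$
is a disjoint union of at most $d$ balls $a+p^k\ZZ_p$ with $k\leq r-c$. In both
cases
\[
  \vol S_r(f)\leq p^{\,1-r/c}.
\]
\end{prop}

\begin{proof}
We use induction on $r$, for all $f$ at once. The case $r\leq c$ follows from
$f(pX)=p^cf^*(X)$. Let $r>c$, and let $a_1,\dots,a_t\in\{0,\dots,p-1\}$ be the
roots of $f^*$ modulo $p$, with multiplicities $e_1,\dots,e_t$. Then
$\sum e_i\leq d\leq c$. If $t=0$, then $S_r(f)$ is empty. Otherwise put
\[
  F_i(T)=f^*(a_i+T).
\]
This lies in $\ZZ_p[[T]]$, because the coefficients of $f^*$ tend to $0$. Its
constant term is divisible by $p$ and its coefficient of $T^{e_i}$ is a unit.
Hence
\[
  1\leq c(F_i)\leq e_i\leq p/2 .
\]
An element $x$ lies in $S_r(f)$ exactly when $\ord_pf^*(x)\geq r-c$, and this
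forces $x\equiv a_i\pmod p$ for some $i$. So we have the disjoint union
\begin{equation}\label{eq-recursion}
  S_r(f)=\bigcup_{i=1}^t\bigl(a_i+p\,S_{r-c}(F_i)\bigr).
\end{equation}
By induction and \eqref{eq-dc}, the set $S_{r-c}(F_i)$ is a disjoint union of
at most $c(F_i)\leq e_i$ balls, with exponents at most
$\max(0,r-c-c(F_i))\leq r-c-1$. This proves the statement about the balls.
Induction also gives $\vol S_{r-c}(F_i)\leq\min(1,p^{1-(r-c)/e_i})$. By
\eqref{eq-recursion} and Lemma~\ref{lem-convex} we obtain
\[
  \vol S_r(f)\leq\sum_{i=1}^t\min\bigl(p^{-1},p^{-(r-c)/e_i}\bigr)
  \leq p^{-(r-c)/c}=p^{\,1-r/c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lift}]
Proposition~\ref{prop-invariants}, \eqref{eq-dc}, and Lemma~\ref{lem-class}
give $0\leq d\leq c<(p-1)/4$. By definition,
$\Delta_{(p,l)}=0$ if $c\geq2$, and $\Delta_{(p,l)}=D(1)-D(0)$ if $c=1$. In the
latter case $d\leq1$, so that $\Delta_{(p,l)}\neq0$ means $d=1$.

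By \eqref{eq-ord}, the index $m=l+(p-1)s$ solves \eqref{eq-main} if and only if
$x(s)\in S_r(f_l)$. Since $x$ is a bijective isometry, part (1) follows from
Proposition~\ref{prop-balls}. All the balls have exponent at most $r-1$, and
$0<m<(p-1)p^{r-1}$ means $0\leq s<p^{r-1}$. Therefore
\begin{equation}\label{eq-count}
  i_r(p,l)=p^{r-1}\vol S_r(f_l)\leq p^r\min\bigl(p^{-1},p^{-r/c}\bigr),
\end{equation}
which gives (2).

For (3), let $g=p^{-c}\zeta_{p,l}$ as in Proposition~\ref{prop-invariants}.
Then $g(a)\equiv0\pmod p$, and for distinct $s,s'\in a+p\ZZ_p$ we have
\[
  \frac{g(s)-g(s')}{s-s'}\equiv-D'(a)\not\equiv0\pmod p .
\]
So $g$ maps $a+p\ZZ_p$ isometrically into $p\ZZ_p$, and hence onto it. Thus $g$
has exactly one zero $\chi$ in this ball, this zero is simple, and
$\ord_p\zeta_{p,l}(s)=c+\ord_p(s-\chi)$ for $s\in a+p\ZZ_p$. For $r>c$ the
solutions with $s\equiv a\pmod p$ are therefore those with
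$s\equiv\chi\pmod{p^{r-c}}$. Exactly one of them satisfies $0\leq s<p^{r-c}$,
and it tends to $\chi$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-total}]
The bound for $c(p)$ follows from Proposition~\ref{prop-invariants},
\eqref{eq-dc}, and Lemma~\ref{lem-class}. If $p\mid\BN(m)$, then
$m\equiv l\pmod{p-1}$ for an irregular pair $(p,l)$. By
Theorem~\ref{thm-lift}, each such pair contributes at most $c_{(p,l)}$ classes.
Finally we sum \eqref{eq-count} over $l$ and apply Lemma~\ref{lem-convex} with
$e=c(p)$ and $\tau=r$.
\end{proof}

\begin{remark}
For general power series the bounds of Proposition~\ref{prop-balls} are best
possible. The polynomial $T(T-p)\cdots(T-(c-1)p)$ needs $c$ balls for every
$r>c$, and $T^c$ attains the bound for the volume whenever $c\mid r$. An
improvement of parts (1) and (2) of Theorem~\ref{thm-lift} must therefore use
further information on the Bernoulli numbers.
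\end{remark}

\section{A $p$-adic view}\label{sec-padic}

We recall the Weierstrass preparation theorem for $\ZZ_p\langle X\rangle$, see
\cite[Ch.~6, \S5]{cassels}. If the reduction of $g\in\ZZ_p\langle X\rangle$ is
nonzero of degree $d$, then $g=PU$, where $P\in\ZZ_p[X]$ is monic of degree $d$
and $U$ is a unit of $\ZZ_p\langle X\rangle$. By
Proposition~\ref{prop-invariants}, every irregular pair thus has a factorization
\begin{equation}\label{eq-factor}
  \zeta_{p,l}(s)=p^c\,P_{(p,l)}(s)\,U(s),\qquad\deg P_{(p,l)}=d,
\end{equation}
where $U(s)\in\ZZ_p^*$ for all $s\in\ZZ_p$.

\begin{proof}[Proof of Theorem~\ref{thm-zeros}]
The number of zeros is at most $d$ by \eqref{eq-factor}, which also shows that
$b_i\geq c\geq1$. Choose disjoint balls $V_i$ around the $\chi_i$, so small that
\[
  \ord_p\zeta_{p,l}(s)=b_i+e_i\ord_p(s-\chi_i)\qquad\text{for }s\in V_i .
\]
The complement of their union is compact and contains no zero, so
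$\ord_p\zeta_{p,l}$ is bounded there. Let $r$ exceed this bound, and let it be
so large that $\chi_i+p^{k_i(r)}\ZZ_p\subset V_i$ for all $i$. Then the set where
$\ord_p\zeta_{p,l}(s)\geq r$ is the disjoint union of the balls
$\chi_i+p^{k_i(r)}\ZZ_p$. Since $k_i(r)\leq r-1$, the $i$-th ball contains exactly
$p^{r-1-k_i(r)}$ integers $s$ with $0\leq s<p^{r-1}$. Now apply \eqref{eq-ord}.
\end{proof}

This settles the possible growth of the tree attached to a singular pair.

\begin{corl}
Let $(p,l)$ be an irregular pair. Exactly one of the following holds:
\begin{enumerate}
\item $\zeta_{p,l}$ has no zero in $\ZZ_p$, and $i_r(p,l)=0$ for large $r$.
\item $\zeta_{p,l}$ has zeros in $\ZZ_p$, all of them simple, and
$i_r(p,l)=\sum_ip^{b_i-1}$ for large $r$.
\item The largest multiplicity $e$ of a zero in $\ZZ_p$ satisfies
$2\leq e\leq c$, and $i_r(p,l)\,p^{-r(1-1/e)}$ stays between two positive
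constants.
\end{enumerate}
\end{corl}

\begin{proof}
In Theorem~\ref{thm-zeros} we have $r-1-k_i(r)=r(1-1/e_i)+O(1)$, and this
exponent equals $b_i-1$ when $e_i=1$.
\end{proof}

The product formula of \cite[Thm.~4.8]{kellner07}, which assumes the
$\Delta$-Conjecture, has the following unconditional form for the numerator.

\begin{corl}
For every $m$ we have
\[
  |\numer\BN(m)|=\prod_{\substack{(p,l)\text{ irregular}\\
  l\equiv m\ (\mathrm{mod}\ p-1)}}
  p^{\,c_{(p,l)}}\,\Bigl|P_{(p,l)}\Bigl(\frac{m-l}{p-1}\Bigr)\Bigr|_p^{-1}.
\]
Furthermore, let $(p,l)$ be an irregular pair and $X\geq1$. With at most $d$
exceptions, the indices $m\leq X$ with $m\equiv l\pmod{p-1}$ satisfy
\[
  \ord_p\BN(m)\leq c+d\,\frac{\log X}{\log p}.
\]
\end{corl}

\begin{proof}
The primes $2$ and $3$ divide the denominator of $\BN(m)$. So the formula
follows from \eqref{eq-ord} and \eqref{eq-factor}. Let $\alpha$ be one of the $d$
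roots of $P_{(p,l)}$ in $\overline{\QQ}_p$. At most one integer $s\in[0,X)$
satisfies $\ord_p(s-\alpha)>\log X/\log p$, because the difference of two such
integers would be divisible by a power of $p$ exceeding $X$. For all the
remaining $s$ we have $\ord_pP_{(p,l)}(s)\leq d\log X/\log p$.
\end{proof}

\section{The nonsingular case}\label{sec-nonsingular}

In this section $p\geq7$ and $4\leq l\leq p-3$, and the pair $(p,l)$ need not be
irregular. Write $f_l=a_0+a_1T+\cdots$. The Euler factors in
Theorem~\ref{thm-iwasawa} are now congruent to $1$ modulo $p^3$. So
\eqref{eq-x} gives
\begin{equation}\label{eq-linear}
  -\BN(l+j(p-1))\equiv a_0+a_1p\,(j+1-l)\pmod{p^2},\qquad j\geq0 .
\end{equation}
In particular $a_1\equiv-\Delta_{(p,l)}\pmod p$.

For an integer $a$ prime to $p$ let $q(a)=(a^{p-1}-1)/p$ be the Fermat
quotient. Modulo $p$ it satisfies
\begin{equation}\label{eq-fermat}
  q(ab)\equiv q(a)+q(b),\qquad q(a+p)\equiv q(a)-\frac1a,\qquad
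  q(p-a)\equiv q(a)+\frac1a .
\end{equation}
Define an even function $\Phi:\FF_p^*\to\FF_p$ by
\[
  \Phi(a)=q(a)\,q(p-a),\qquad 1\leq a\leq p-1 .
\]
The next lemma is a symmetric form of a known congruence between Bernoulli
numbers and squares of Fermat quotients; compare Johnson \cite{johnson}.

\begin{lemma}\label{lem-fourier}
We have $\sum_{a=1}^{p-1}a^l\,\Phi(a)\equiv-2\Delta_{(p,l)}\pmod p$.
\end{lemma}

\begin{proof}
Let $m\equiv l\pmod{p-1}$. In the formula
\[
  \sum_{a=1}^{p-1}a^m=\sum_{k=0}^m\binom mkB_{m-k}\frac{p^{k+1}}{k+1}
\]
the term $k=1$ vanishes. The term $k=2$ is divisible by $p^3$, since
$p-1\nmid m-2$. By the von Staudt--Clausen theorem, each term with $k\geq3$ has
order at least $k-\ord_p(k+1)\geq3$. Hence the sum is congruent to $pB_m$ modulo
$p^3$.

Put $m_j=l+j(p-1)$ and $\beta_j=\BN(m_j)$. Taking second differences in $j$, we
obtain
\[
  p^2\sum_{a=1}^{p-1}a^lq(a)^2
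  \equiv p\,(m_2\beta_2-2m_1\beta_1+m_0\beta_0)\pmod{p^3}.
\]
The expression in parentheses equals
$m_2(\beta_2-2\beta_1+\beta_0)+2(p-1)(\beta_1-\beta_0)$. By \eqref{eq-linear}
it is congruent to $-2p\Delta_{(p,l)}$ modulo $p^2$. Thus
$\sum_aa^lq(a)^2\equiv-2\Delta_{(p,l)}\pmod p$. Finally, \eqref{eq-fermat} gives
\[
  2\Phi(a)\equiv q(a)^2+q(p-a)^2-a^{-2}\pmod p .
\]
Since $l$ is even and $\sum_aa^{l-2}\equiv0\pmod p$, we conclude that
$\sum_aa^l\Phi(a)\equiv\sum_aa^lq(a)^2$.
\end{proof}

The lemma allows us to bound $N(p)$ by the rank of a multiplicative matrix, as
one does for the numbers $B_{1,\psi}$ with Maillet's determinant \cite{carlitz}.
We also need to know that small Fermat quotients rarely vanish. The argument for
this is taken from Granville \cite{granville}.

\begin{lemma}\label{lem-wieferich}
The set $W$ of positive integers $n<\sqrt p$ with $q(n)\equiv0\pmod p$ has
$O_\varepsilon(p^{1/4+\varepsilon})$ elements.
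\end{lemma}

\begin{proof}
A product $u$ of four elements of $W$ is less than $p^2$ and satisfies
$u^{p-1}\equiv1\pmod{p^2}$. There are at most $p-1$ such integers. By the
divisor bound, each of them is an ordered product of four positive integers in
$O_\varepsilon(p^\varepsilon)$ ways. Hence
$(\#W)^4=O_\varepsilon(p^{1+\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonsingular}]
We first compute in $\FF_p$. Since $\Phi$ is even, it has an expansion
\[
  \Phi(a)=\sum_{k=0,2,\dots,p-3}\gamma_k\,a^{-k},\qquad
  \gamma_k=-\sum_{a=1}^{p-1}a^k\Phi(a).
\]
By Lemma~\ref{lem-fourier} at most $N(p)+2$ of the $\gamma_k$ are nonzero. So
the matrix $(\Phi(ab))_{1\leq a,b\leq p-1}$ has rank at most $N(p)+2$. Define
\[
  L(a,b)=\bigl(q(a)+q(b)\bigr)\Bigl(q(a)+q(b)+\frac1{ab}\Bigr),\qquad
  E(a,b)=\Phi(ab)-L(a,b).
\]
Expanding $L$, we find five terms, each a function of $a$ times a function of
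$b$. Therefore
\begin{equation}\label{eq-rank}
  \rank E\leq N(p)+7 .
\end{equation}
If $ab<p$, then \eqref{eq-fermat} gives $\Phi(ab)=L(a,b)$. If $ab=p+n$ with
$0<n<p$, then $q(a)+q(b)=q(n)-1/n$, so that
\[
  \Phi(ab)=q(n)\Bigl(q(n)+\frac1n\Bigr),\qquad
  L(a,b)=\Bigl(q(n)-\frac1n\Bigr)q(n).
\]
We have shown that
\begin{equation}\label{eq-entries}
  E(a,b)=0\quad\text{if }ab<p,\qquad
  E(a,b)=\frac{2q(n)}{n}\quad\text{if }ab=p+n,\ 0<n<p .
\end{equation}

Consider the pairs $(a,\lceil p/a\rceil)$ and $(\lceil p/a\rceil,a)$ with
$2\leq a<\sqrt p$. Since $\lceil p/a\rceil>\sqrt p$, these are
$R=2\lfloor\sqrt p\rfloor-2$ distinct pairs. Each such pair $(u,v)$ satisfies
\[
  0<uv-p<\min(u,v)<\sqrt p .
\]
In particular $v=\lceil p/u\rceil$, so the first coordinates are distinct.
Number the pairs $(u_1,v_1),\dots,(u_R,v_R)$ so that $u_1<\dots<u_R$. For $i<j$
we have
\[
  u_iv_j\leq u_jv_j-v_j<p .
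\]
By \eqref{eq-entries} the matrix $(E(u_i,v_j))_{i,j}$ is triangular, and its
$i$-th diagonal entry vanishes only if $u_iv_i-p\in W$. For a given $n\in W$,
the equation $u_iv_i=p+n$ holds for $O_\varepsilon(p^\varepsilon)$ indices $i$,
again by the divisor bound. By Lemma~\ref{lem-wieferich}, after renaming
$\varepsilon$, only $O_\varepsilon(p^{1/4+\varepsilon})$ diagonal entries
vanish. Hence $\rank E\geq R-O_\varepsilon(p^{1/4+\varepsilon})$, and
\eqref{eq-rank} gives the bound for $N(p)$.

Now let $\Delta_{(p,l)}\neq0$, so that $a_1$ is a unit. For distinct
$T,T'\in p\ZZ_p$ we have $(f_l(T)-f_l(T'))/(T-T')\equiv a_1\pmod p$. It follows
that
\[
  \ord_p\bigl(\zeta_{p,l}(s)-\zeta_{p,l}(s')\bigr)=1+\ord_p(s-s'),
  \qquad s,s'\in\ZZ_p ,
\]
which is the strong Kummer congruence of \cite{kellner07,kellner09}. Thus the
$p^{r-1}$ values $-\zeta_{p,l}(s)$ with $0\leq s<p^{r-1}$ are distinct modulo
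$p^r$. All of them are congruent to $\BN(l)$ modulo $p$, so exactly one is
congruent to $y$ modulo $p^r$.
\end{proof}

\end{document}
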